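\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\VV}{\mathbb V}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{Laplace and Helmholtz Equations on Spaces of Constant Curvature:\\ Classification of Nonregular $R$-Separation in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Darboux found all triply orthogonal systems of isothermic surfaces, that is, all orthogonal coordinates in Euclidean 3-space in which some Schr\"odinger equation is $R$-separable. We solve the same problem on spaces of constant curvature of every dimension and signature. Each such system is assembled from blocks on a short explicit list, by a rational construction whose only datum is an isotropic subspace. In the Riemannian case we then determine which systems $R$-separate the Laplace equation and which $R$-separate the Helmholtz equation, with any number of side conditions, and we compute that number. For the Helmholtz equation this answers the classification question of Broadbridge, Chanu and Miller.
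\end{abstract}

\section{Introduction}

Regular separation of the Helmholtz equation $\Delta\Theta=E\Theta$ in $N$ orthogonal coordinates involves $N$ separation constants and a St\"ackel matrix. On spaces of constant curvature all such coordinates are known, through the work of Eisenhart~\cite{Eis34}, Kalnins and Miller~\cite{KM86}, and Bolsinov, Konyaev and Matveev~\cite{BKM}. Separation can also occur with fewer constants~\cite{Mil83}. Broadbridge, Chanu and Miller~\cite{BCM} interpreted this nonregular separation as separation modulo side conditions, governed by a generalized St\"ackel matrix with one arbitrary column for each condition. They asked whether the resulting coordinates on Euclidean spaces and spheres can be classified, as they can in the regular case. We carry out this classification for the Helmholtz equation, for any number of side conditions.

The question belongs to an older problem. Darboux~\cite{Dar78,Dar10} studied $R$-separation in Euclidean 3-space with no assumption on separation constants. He saw that the coordinate surfaces must be isothermic and found all triply orthogonal systems with this property. Eisenhart~\cite{Eis19} treated the projective analogue. Darboux's systems include the Dupin-cyclidic coordinates in which Prus and Sym~\cite{PS} separated the Helmholtz equation, and which underlie Friedlander's progressive waves~\cite{Fri}. Sym and Szereszewski~\cite{SS11} formulated the problem in dimension $N$. For $N=4$ they classified a subclass of solutions, the conformally flat binary metrics~\cite{SS13,SS15}. To our knowledge no complete classification has been published for any $N\ge4$.

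The answer is as follows. The coordinates fall into blocks $\bx_1,\dots,\bx_M$ whose leaves are round spheres, and
\[
ds^2=\sum_{\alpha=1}^M F_\alpha^2\,ds_\alpha^2(\bx_\alpha).
\]
The $F_\alpha$ are read off from the inverse of an explicit matrix of St\"ackel type. In Riemannian signature each block is a line, a plane with arbitrary isothermal coordinates, a confocal cyclidic system, or one exceptional three-dimensional system of Darboux. The Laplace equation is $R$-separable exactly when the exceptional block is absent. The Euclidean Helmholtz equation is $R$-separable exactly when, in addition, some block has totally geodesic leaves and restricts to regular separable coordinates on them. On spheres and hyperbolic spaces there is one further mechanism, a resonance in two-dimensional blocks, which we also determine.

In Section~\ref{review} we recall the conditions for $R$-separation. Section~\ref{structure} splits the coordinates into blocks, and Section~\ref{nets} shows how the blocks fit together. In Section~\ref{blocks} we classify the blocks, which solves Darboux's problem in all dimensions and signatures (Theorem~\ref{thm1}). Section~\ref{constants} finds all separation constants shared between blocks (Theorem~\ref{thm2}). The classifications for the Laplace and Helmholtz equations are Theorems~\ref{thm3} and~\ref{thm4} of Section~\ref{classification}. Section~\ref{examples} contains examples, among them Euclidean systems with $N-1$ side conditions for every $N\ge3$.

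\section{Review of $R$-separation with side conditions}\label{review}

We work locally, on boxes in smooth real orthogonal coordinates, and use no summation convention. Write
\[
ds^2=\sum_{i=1}^N g_i\,dx_i^2,\qquad g_i=\varepsilon_iH_i^2,\quad \varepsilon_i=\pm1,\qquad g^i=1/g_i,\qquad \omega_{ij}=\partial_j\log H_i .
\]
Then $\Delta=\sum_i g^i(\partial_i^2+\Gamma_i\partial_i)$ with $\Gamma_i=\sum_{j\ne i}\omega_{ji}-\omega_{ii}$. Functions of the form $\sum_i g^iq_i(x_i)$ are called \emph{multipliers}. They form a vector space $\cM$.

The equation $(\Delta+V)\Theta=E\Theta$ is \emph{$R$-separable at the energy $E$} if there are a function $R$ and equations $\psi_i''+f_i(x_i)\psi_i'+v_i(x_i)\psi_i=0$ such that $\Theta=e^R\prod_i\psi_i(x_i)$ is a solution for all solutions $\psi_i$. Absorbing functions of one variable into $R$, we may take $f_i=0$. Since $\psi_i$ and $\psi_i'$ are arbitrary at a point, substitution gives the known criterion \cite[Theorem~3]{SS11}
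\begin{equation}\label{crit}
\partial_iR=-\tfrac12\Gamma_i,\qquad U+V-E\in\cM,\qquad\text{where}\quad U=-\sum_i g^i\big(\tfrac12\partial_i\Gamma_i+\tfrac14\Gamma_i^2\big).
\end{equation}
Indeed, the first condition gives $e^{-R}\Delta e^R=\sum_i g^i\partial_i^2+U$. It can be solved for $R$ if and only if
\begin{equation}\label{iso}
\partial_i\partial_j\log(H_i/H_j)=0,\qquad i\ne j .
\end{equation}
Coordinates satisfying \eqref{iso} are called \emph{isothermic}.

Separation constants correspond to the space
\[
\mathcal Q=\Big\{\big(q_1(x_1),\dots,q_N(x_N)\big):\ \sum_i g^iq_i=\mathrm{const}\Big\}.
\]
An element of $\mathcal Q$ that vanishes at a point vanishes on the coordinate lines through that point, hence everywhere. So a basis of $\mathcal Q$ consists of $r\le N$ pointwise independent columns. If $1\in\cM$, choose the basis so that the constant is $1$ for the first column and $0$ for the others. Adding $N-r$ independent columns annihilated by $(g^1,\dots,g^N)$ gives a generalized St\"ackel matrix in the sense of~\cite{BCM}. We call $N-r$ the \emph{number of side conditions}. Separation is regular when $r=N$.

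\section{Structure equations for isothermic coordinates}\label{structure}

\subsection{Conformal flatness}

A metric of constant curvature satisfies the Lam\'e equations
\begin{equation}\label{lame}
\partial_k\omega_{ij}=\omega_{ij}\omega_{jk}+\omega_{ik}\omega_{kj}-\omega_{ij}\omega_{ik},\qquad i,j,k\ \text{distinct}.
\end{equation}
For any metric satisfying \eqref{lame}, the only components of the curvature are the sectional curvatures
\begin{equation}\label{sec}
K_{jk}=-g^j\big(\partial_j\omega_{kj}+\omega_{kj}^2-\omega_{jj}\omega_{kj}\big)-g^k\big(\partial_k\omega_{jk}+\omega_{jk}^2-\omega_{kk}\omega_{jk}\big)-\sum_{l\ne j,k}g^l\omega_{jl}\omega_{kl}.
\end{equation}
For distinct indices we introduce the Laplace invariants
\[
\kappa_{ij}=\partial_i\omega_{ij}-\omega_{ij}\omega_{ji},\qquad D^k_{ij}=\omega_{ik}-\omega_{jk}.
\]
Condition \eqref{iso} says that $\kappa_{ij}=\kappa_{ji}$.

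\begin{lemma}\label{lemS}
A metric satisfying \eqref{lame}, with $N\ge3$, is conformally flat if and only if there are functions $S_j$ such that, for all $j\ne k$ and $u=\log(H_j/H_k)$,
\begin{gather}
g^jS_j+g^kS_k=g^j\big(\partial_j^2u-\tfrac12(\partial_ju)^2\big)-g^k\big(\partial_k^2u+\tfrac12(\partial_ku)^2\big)+\tfrac12\sum_{l\ne j,k}g^l(\partial_lu)^2,\label{S1}\\
\partial_kS_j=\partial_j\kappa_{jk}-\kappa_{jk}\,\partial_ju.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
The Weyl and Cotton tensors vanish if and only if there are functions $P_j$, the eigenvalues of the Schouten tensor, with
\begin{equation}\label{schouten}
K_{jk}=P_j+P_k,\qquad \partial_kP_j=(P_k-P_j)\omega_{jk}.
\end{equation}
Replace the unknowns $P_j$ by
\begin{equation}\label{Sdef}
S_j=\partial_j\omega_{jj}-\tfrac12\omega_{jj}^2+\tfrac12g_j\sum_{i\ne j}g^i\omega_{ji}^2+g_jP_j .
\end{equation}
By \eqref{sec}, the two sides of \eqref{S1} differ by $P_j+P_k-K_{jk}$. Differentiating \eqref{Sdef} and using $\partial_k\omega_{jj}=\kappa_{jk}+\omega_{jk}\omega_{kj}$, \eqref{lame} and \eqref{sec}, we get
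\[
\partial_kS_j=\partial_j\kappa_{jk}-\kappa_{jk}\partial_ju+g_j\big(\partial_kP_j+(2P_j-K_{jk})\omega_{jk}\big).\qedhere
\]
\end{proof}

We realize a space of constant curvature $K$ in the null cone of a nondegenerate inner product space $\VV$ of dimension $N+2$:
\[
\ip XX=0,\qquad \ip X\be=1,\qquad \ip\be\be=-K,\qquad ds^2=\ip{dX}{dX}.
\]
Then $\nabla dX=-(\be+KX)\,ds^2$ and $P_j=K/2$. In particular
\begin{gather}
\partial_i\partial_jX=\omega_{ij}\partial_iX+\omega_{ji}\partial_jX,\qquad i\ne j,\label{conj}\\
S_j=\tfrac12\varepsilon_j\big\langle\partial_j^2(X/H_j),\,\partial_j^2(X/H_j)\big\rangle.\label{ahl}
\end{gather}
So $S_j$ is Ahlfors' Schwarzian~\cite{Ahl} of the $j$-th coordinate line, and it is unchanged when $X$ is rescaled. Summing \eqref{sec} over $j<k$ and comparing with \eqref{crit} and \eqref{Sdef}, we find
\begin{equation}\label{US}
U=E_0+\tfrac12\sum_j g^jS_j,\qquad E_0=\tfrac14N(N-2)K.
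\end{equation}
By the \emph{Laplace equation} we mean the conformally invariant equation $\Delta\Theta=E_0\Theta$.

\subsection{Splitting into blocks}

For distinct indices, \eqref{lame} gives
\begin{gather}
\partial_iD^k_{ij}=\kappa_{ik}-D^k_{ij}D^i_{jk},\label{d1}\\
\partial_lD^k_{ij}=D^k_{jl}D^l_{jk}-D^k_{il}D^l_{ik},\label{d2}\\
\partial_k\kappa_{ij}=\kappa_{ik}D^j_{ki}-\kappa_{ij}D^k_{ij}.\label{d3}
\end{gather}
For the last identity, write \eqref{lame} as $\partial_k(\omega_{ij}/H_j)=\omega_{ik}D^j_{ki}/H_j$, apply $\partial_i$, and use $\partial_i(\omega_{ij}/H_j)=\kappa_{ij}/H_j$.

Now let the coordinates be isothermic. Equating $\partial_k\kappa_{ij}$ and $\partial_k\kappa_{ji}$ shows that each of the three quantities $\kappa_{ij}D^k_{ij}$, $\kappa_{jk}D^i_{jk}$, $\kappa_{ki}D^j_{ki}$ is the mean of the other two. Hence
\begin{equation}\label{A}
\kappa_{ij}D^k_{ij}=\kappa_{jk}D^i_{jk}=\kappa_{ki}D^j_{ki}=:A_{ijk},\qquad \partial_k\kappa_{ij}=0 .
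\end{equation}
Cyclic identities of this kind appear in dimensions three and four in \cite{Eis19,SS13}.

Near each point of a dense open set, every $\kappa_{ij}$ is either identically zero or nowhere zero. Suppose $\kappa_{ij}\kappa_{jk}\ne0$ and $\kappa_{ik}=0$. Then $D^k_{ij}=0$ by \eqref{A}, and \eqref{d1} with $i,j$ interchanged gives $\kappa_{jk}=0$, a contradiction. Thus the indices fall into classes $\alpha=1,\dots,M$, with $\kappa_{ij}\neq0$ exactly when $i\ne j$ lie in the same class. By \eqref{A},
\begin{equation}\label{split}
\kappa_{ik}=0,\qquad D^k_{ij}=0\qquad\text{for } i,j\in\alpha,\ k\notin\alpha .
\end{equation}
We write $\bx_\alpha$ for the variables of the class $\alpha$ and $n_\alpha$ for their number.

\section{Dupin nets}\label{nets}

A \emph{block} of dimension $n$ is a map $\xi$ from a box in $\mathbb R^n$ to the null cone of a nondegenerate space of dimension $n+2$, such that $\ip{d\xi}{d\xi}$ is nondegenerate and diagonal. It is an orthogonal coordinate system on a conformal $n$-sphere, and we are free to rescale $\xi$. The functions $\varphi=\ip v\xi$ are called \emph{sphere functions} and are identified with the vectors $v$. For a flat scaling and Cartesian coordinates $y$, they are the polynomials $\varphi=A|y|^2+B\cdot y+C$, and $\ip\varphi\varphi=|B|^2-4AC$.

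Take blocks $\xi_\alpha(\bx_\alpha)\in\VV_\alpha$, $\alpha=1,\dots,M$, with metrics $ds_\alpha^2$ and $\sum n_\alpha=N$. Choose a \emph{totally isotropic} subspace
\[
L\subset\VV_1\oplus\dots\oplus\VV_M,\qquad \dim L=M-1,
\]
of the orthogonal sum, with basis $\ell^1,\dots,\ell^{M-1}$. Assume that no maximal minor of the matrix $\big(\ip{\ell^a}{\xi_\alpha}\big)$ vanishes on the box. Then the condition
\[
\hat X=\sum_\alpha F_\alpha\xi_\alpha\in L^\perp
\]
determines the $F_\alpha$ up to a common factor: they are proportional to the signed minors. The space $L^\perp/L$ is nondegenerate of dimension $N+2$. The vector $X=\hat X\bmod L$ is null, and
\begin{equation}\label{net}
ds^2=\ip{dX}{dX}=\sum_\alpha F_\alpha^2\,ds_\alpha^2 .
\end{equation}
We fix the common factor by $\ip{\hat X}\be=1$ for some $\be\in L^\perp$, so that \eqref{net} has constant curvature $K=-\ip\be\be$. With $\ell^0=\be$, the $F_\alpha$ solve
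\[
\sum_\alpha\ip{\ell^a}{\xi_\alpha(\bx_\alpha)}\,F_\alpha=\delta^a_0,\qquad a=0,\dots,M-1 .
\]
These are St\"ackel's equations, with $F_\alpha$ in place of $F_\alpha^{-2}$. We call the resulting coordinate system a \emph{Dupin net}.

The minor belonging to $\alpha$ is independent of $\bx_\alpha$ and is a sphere function of each other block. Since \eqref{iso} is conformally invariant, a Dupin net is isothermic if and only if all its blocks are.

Let $j\in\alpha$. The components of $\partial_j^2(\hat X/H_j)$ in the spaces $\VV_\beta$, $\beta\ne\alpha$, are multiples of the null vectors $\xi_\beta$. By \eqref{ahl}, $S_j$ is therefore the same for the net as for the block. Writing $g_\alpha^j$ and $\cM_\alpha$ for the inverse metric and the multipliers of the block, we obtain from \eqref{US}
\begin{equation}\label{Usplit}
U=E_0+\sum_\alpha F_\alpha^{-2}U_\alpha(\bx_\alpha),\qquad U_\alpha=\tfrac12\sum_{j\in\alpha}g_\alpha^jS_j,\qquad \cM=\sum_\alpha F_\alpha^{-2}\cM_\alpha .
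\end{equation}
Rescaling $\xi_\alpha$ multiplies $U_\alpha$, $\cM_\alpha$ and the inverse squares of sphere functions by the same factor.

\begin{proposition}\label{propnet}
Orthogonal coordinates on a space of constant curvature that satisfy \eqref{split} for some partition of the indices form, locally, a Dupin net with that partition.
\end{proposition}

\begin{proof}
Centre the box at $0$. For $i\in\alpha$ and $k\notin\alpha$ put
\[
\xi_\alpha(\bx_\alpha)=X(\bx_\alpha,0),\qquad F_\alpha=\frac{H_i(x)}{H_i(\bx_\alpha,0)},\qquad \nu_k=\frac{\partial_kX-\omega_{ik}X}{H_k}.
\]
By \eqref{split}, $F_\alpha$ and $\nu_k$ do not depend on the choice of $i\in\alpha$, and $ds^2=\sum F_\alpha^2\ip{d\xi_\alpha}{d\xi_\alpha}$. For fixed $\alpha$ the $\nu_k$ are orthonormal and orthogonal to $X$, and \eqref{conj} gives $\partial_i\nu_k=-\kappa_{ik}X/H_k=0$. So $\xi_\alpha$ is a block in the space $\VV_\alpha=\{\nu_k(0):k\notin\alpha\}^\perp$. Moreover $H_k=-\varepsilon_k\ip X{\partial_k\nu_k}$, and $\partial_k\nu_k$ is independent of $\bx_\alpha$. Hence each $F_\beta$, $\beta\ne\alpha$, restricts to a sphere function on the $\alpha$-leaf through $0$.

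Consider the linear system
\begin{equation}\label{goursat}
\partial_i\partial_jf=\omega_{ij}\partial_if+\omega_{ji}\partial_jf,\qquad i,j\ \text{in different classes}.
\end{equation}
It is satisfied by $\ip vX$ for $v\in\VV$. It is also satisfied by $F_\alpha f_\alpha(\bx_\alpha)$ for any $f_\alpha$: use \eqref{lame} if $i,j\notin\alpha$, and $\kappa_{ij}=0$ if $i\in\alpha$. A solution is determined by its values on the $M$ leaves through $0$. This follows from uniqueness for the Goursat problem, by induction on the number of nonzero coordinates.

Given $v\in\VV$ and numbers $t_\alpha$ with $\sum t_\alpha=\ip v{X(0)}$, define $\ell_\alpha\in\VV_\alpha$ by
\[
\ip{\ell_\alpha}{\xi_\alpha}=\Big(\ip vX-\sum_{\beta\ne\alpha}t_\beta F_\beta\Big)\Big|_{(\bx_\alpha,0)}.
\]
Then $\ip{\ell_\alpha}{\xi_\alpha(0)}=t_\alpha$. In the external sum $\bigoplus\VV_\alpha$ put $\ell=(\ell_\alpha)$ and $\hat X=\sum F_\alpha\xi_\alpha$. The solutions $\ip\ell{\hat X}$ and $\ip vX$ of \eqref{goursat} agree on the leaves through $0$, so they are equal. Taking $v=0$ gives a subspace $L$ of dimension $M-1$ with $\hat X\in L^\perp$, whose maximal minors are nonzero at $0$. Letting $v$ run through a basis gives a linear map $\pi$ with $\pi\hat X=X$.

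It remains to show that $L$ is isotropic. Choose $i_\alpha\in\alpha$ for each $\alpha$. The vectors $\hat X$, $\partial_i\hat X$ are independent and orthogonal to every $\xi_\beta$, whereas $\ip{\partial_{i_\alpha}^2\hat X}{\xi_\beta}\ne0$ exactly when $\alpha=\beta$. So at every point the $N+M+1$ vectors $\hat X$, $\partial_i\hat X$, $\partial_{i_\alpha}^2\hat X$ form a basis of $L^\perp$. The form $B(u,u')=\ip u{u'}-\ip{\pi u}{\pi u'}$ vanishes on the span of $\hat X$ and the $\partial_i\hat X$. Differentiation gives $B(\hat X,\partial_i^2\hat X)=0$, so $B(\hat X,L^\perp)=0$. The values of $\hat X$ span $L^\perp$, and therefore $B=0$ on $L^\perp$. The kernel of $\pi|_{L^\perp}$ thus lies in $L\cap L^\perp$, and it has dimension at least $M-1$. Hence $L\subset L^\perp$, and $\pi$ induces an isometry $L^\perp/L\to\VV$.
\end{proof}

\begin{remark}
For $N=M=3$ these are the classical systems of Dupin cyclides; see~\cite{Sze}. A recursive construction of the related holonomic Dupin submanifolds, by Ribaucour transformations, is given in~\cite{DFT}.
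\end{remark}

\section{Classification of isothermic coordinates}\label{blocks}

It remains to find the blocks of dimension $n\ge3$ in which all $\kappa_{ij}$ are nonzero. Rescaling such a block to a flat metric preserves the $D^k_{ij}$, and hence the $\kappa_{ij}$ by \eqref{d1}. So Section~\ref{structure} applies to the block on its own. Note that \eqref{S1} and \eqref{S2} involve only the $\kappa_{ij}$ and the ratios $g^j/g^k$.

We use one elementary fact. If two isothermic metrics have the same $D^k_{ij}$, then their coefficients $H_i$ agree up to a common factor and factors depending on $x_i$ alone. Indeed, if $\eta_i$ is the logarithm of the quotient of the two $H_i$, then $\partial_i(\eta_i-\eta_j)$ depends only on $x_i$ and is the same for all $j\ne i$.

\subsection{A normal form}

By \eqref{d1}, $A=A_{ijk}$ cannot vanish on an open set. We shrink the box so that it vanishes nowhere. Substituting $D^k_{ij}=A/\kappa_{ij}$ in \eqref{d1}, and then interchanging $j$ and $k$, we get
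\[
\partial_i\log|A/\kappa_{ij}|=\kappa_{ij}\kappa_{ik}/A-D^i_{jk}=-\partial_i\log|A/\kappa_{ik}|.
\]
Hence $c=c_{ijk}=A^2/(\kappa_{ij}\kappa_{jk}\kappa_{ki})$ is independent of $x_i,x_j,x_k$, and
\begin{equation}\label{logk}
\partial_i\log|\kappa_{ij}/\kappa_{ik}|=2(1-1/c)D^i_{jk},\qquad (D^i_{jk})^2=c\,\kappa_{ij}\kappa_{ik}/\kappa_{jk}.
\end{equation}
Squaring the first equation expresses $(c-1)^2/c$ through $\kappa_{ij},\kappa_{jk},\kappa_{ki}$. These do not involve the remaining variables, so $c$ is constant. It follows that $\partial_lD^k_{ij}=0$, and \eqref{d2} becomes $(c_{ikl}-c_{jkl})\kappa_{kl}=0$. Thus $c$ is the same for all triples.

Suppose first that $c=1$. By \eqref{logk}, $\partial_i\log|\kappa_{ij}|$ is a function of $x_i$ that does not depend on $j$. After reparametrizing the coordinates, all $\kappa_{ij}$ and $D^k_{ij}$ are nonzero constants. Up to a common summand,
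\[
\log H_i=f_i(x_i)+\sum_{k\ne i}d_{ik}x_k,\qquad d_{ik}-d_{jk}=D^k_{ij},
\]
and \eqref{S2} reads $\partial_lS_j=-\kappa_{jl}(f_j'-d_{lj})$. For $l\ne j,k$, equation \eqref{S1} then expresses $e^{-2f_l(x_l)}$ as a combination of the independent functions $e^{-2d_{rl}x_l}$ and $x_le^{-2d_{rl}x_l}$, $r\ne l$. The coefficients are functions of the other variables, so they must be constant. But the coefficient of $x_le^{-2d_{jl}x_l}$ is $(f_j'-d_{lj})e^{-2D^k_{jl}x_k}$ times a nonzero function independent of $x_k$. So $f_j'=d_{lj}$ for every $l\ne j$, contradicting $D^j_{kl}\ne0$.

Therefore $c=m/(m+1)$ for a real number $m\ne0,-1$. Regard $u_j=|\kappa_{1j}|^{-1/2}$ as a function of $x_1$. By \eqref{logk}, the Wronskian of $u_j$ and $u_k$ is independent of $x_1$. So $\partial_1^2u_j/u_j$ is the same for all $j$ and depends only on $x_1$. Since $u_j$ is a density of weight $-\frac12$ in $x_1$, we can reparametrize $x_1$ so that $\partial_1^2u_j=0$. After a generic M\"obius change of $x_1$ we have $\kappa_{1j}=\sigma_j(x_j)/(x_1-\zeta_j(x_j))^2$, and \eqref{logk} gives
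\[
D^1_{jk}=\frac m{x_1-\zeta_j}-\frac m{x_1-\zeta_k}.
\]
By \eqref{d1}, $\partial_jD^1_{jk}=(1-c)\kappa_{1j}$, that is, $\sigma_j=m(m+1)\zeta_j'$. So we may take $\zeta_j$ as the coordinate $x_j$. Now \eqref{logk} yields, for all indices,
\[
\kappa_{ij}=\frac{m(m+1)}{(x_i-x_j)^2},\qquad D^i_{jk}=\frac m{x_i-x_j}-\frac m{x_i-x_k}.
\]
Up to a conformal factor we conclude that
\begin{equation}\label{model}
g^j=a_j(x_j)\,\Pi'(x_j)^{-2m},\qquad \Pi(t)=\prod_{l=1}^n(t-x_l),
\end{equation}
where absolute values are understood if $2m\notin\mathbb Z$. Every metric \eqref{model} satisfies \eqref{iso} and \eqref{lame} and has the above invariants.

\subsection{The admissible exponents}

For fixed $j$ put $y_l=1/(x_j-x_l)$, $b=a_j'/(2a_j)$, and
\[
p_1=\sum_{l\ne j}y_l,\qquad p_2=\sum_{l\ne j}y_l^2,\qquad p_{11}=\tfrac12(p_1^2-p_2).
\]
A hat will mean that $y_k$ is omitted from the sums. The general solution of \eqref{S2} is
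\begin{equation}\label{Smodel}
S_j=m(m+1)T_j+s_j(x_j),\qquad T_j=-p_2-mp_{11}+bp_1 .
\end{equation}
Then \eqref{S1} becomes
\begin{gather}
g^jB_{jk}+g^kB_{kj}+\frac{m^2}2\sum_{l\ne j,k}\frac{g^l\,(x_j-x_k)^2}{(x_l-x_j)^2(x_l-x_k)^2}=0,\label{B}\\
B_{jk}=m^2\big(\tfrac12\hat p_2+m\hat p_{11}-b\hat p_1\big)+m(m+1)\,y_k\,(y_k+m\hat p_1-b)+t_j(x_j),\nonumber
\end{gather}
where $t_j=-s_j-b'-\frac12b^2$.

\emph{The $a_l$ are polynomials and $2m$ is an integer.} Freeze all variables except $z=x_l$ and solve \eqref{B} for $a_l$:
\[
a_l(z)=\sum_{r\ne l}\rho_r(z)\prod_{s\ne l,r}(z-x_s)^{2m}.
\]
Here the $\rho_r$ are rational, with poles only at the frozen values. Those values can be varied, so $a_l$ continues analytically along every ray from a fixed nonreal point. Thus $a_l$ is entire. It has polynomial growth, so it is a polynomial. If $2m\notin\mathbb Z$, each term on the right transforms under monodromy by a nontrivial character, because $n\ge3$. A single-valued sum of such terms is zero, which is impossible. So $2m\in\mathbb Z$. The $t_j$ are then rational, and \eqref{B} is an identity of rational functions.

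Up to sign and a conformal factor, the substitution $x_j\mapsto1/x_j$ for all $j$ preserves the form \eqref{model} and replaces $a_j(x)$ by $x^da_j(1/x)$, where
\[
d=4+2m(n-2).
\]
This must again be a polynomial. So $0\le\deg a_j\le d$, and under a common M\"obius transformation the $a_j$ behave as binary forms of degree $d$. The possibilities left are $2m\ge1$; $2m=-1$ with $n\le6$; and $2m\in\{-3,-4\}$ with $n=3$.

If $2m\ge-1$, the leading pole of \eqref{B} at $x_j=x_k$ gives $a_j+(-1)^{2m}a_k=0$. As there are at least three indices, $2m$ is odd and all $a_j$ equal one polynomial $a$.

\emph{The case $2m\ge1$.} Put $x_l=x_j-\delta$ and
\[
\chi(z)=a(z)(z-x_k)^{-2}\prod_{r\ne j,l}(z-x_r)^{-2m}.
\]
The coefficient of $\delta^{-2m}$ in \eqref{B} gives $B_{jk}|_{y_l=0}=\frac14m^2\chi''(x_j)/\chi(x_j)$. Both sides are polynomials in $y_k$. Comparing the coefficients of $y_k^2$ gives
\[
m(m+1)=\tfrac14m^2(2m+2)(2m+3),
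\]
so $(2m-1)(m+2)=0$ and $m=\frac12$.

These are the confocal cyclidic coordinates and their degenerations~\cite{Boc}. They are conformally flat for every $a$, and we shall need the following model. Make $\deg a=n+2$ by a M\"obius transformation. In $\mathbb A=\mathbb C[t]/(a)$ put
\begin{equation}\label{cyc}
\ip fh=-4\sum_{a(\theta)=0}\operatorname{Res}_\theta\frac{fh}a,\qquad \xi=\sqrt{\Pi(t)}\bmod a,
\end{equation}
with a branch of the square root chosen near each root $\theta$. The residue theorem gives $\ip\xi\xi=0$ and $\ip{d\xi}{d\xi}=\sum_j\Pi'(x_j)\,dx_j^2/a(x_j)$.

\emph{The case $2m=-1$.} With $Q(t)=a(t)\prod_{l\ge3}(t-x_l)$, formula \eqref{sec} gives
\begin{equation}\label{Kminus}
-K_{12}=\frac{Q(x_1)-Q(x_2)}{2(x_1-x_2)}-\frac{Q'(x_1)+Q'(x_2)}4+\frac14\sum_{l\ge3}Q'(x_l).
\end{equation}
For $a=1$ the curvature is constant when $n=3$ or $4$. Equations \eqref{schouten} are linear in $(a,P_j)$. So the polynomials $a$ giving conformally flat metrics form, with $0$, a M\"obius invariant subspace of the binary forms of degree $6-n$. That representation is irreducible, and hence every $a$ is admissible for $n=3,4$.

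For $n=5,6$ the Weyl tensor vanishes if and only if $K_{12}+K_{34}-K_{13}-K_{24}=0$ for every numbering of the variables. By the case $n=4$, applied to $a(t)\prod_{l\ge5}(t-x_l)$, only the terms $l\ge5$ of \eqref{sec} contribute to this combination. It equals
\[
-\tfrac14(x_1-x_4)(x_2-x_3)\sum_{l\ge5}a(x_l)\prod_{r\ge5,\ r\ne l}(x_l-x_r).
\]
This is nonzero for $n=5$. It is zero for $n=6$, where $a$ is constant.

\emph{The case $2m\in\{-3,-4\}$, $n=3$.} At $x_j=x_l$ only the term $g^kB_{kj}$ of \eqref{B} survives. There $B_{kj}$ is a quadratic polynomial in $1/(x_k-x_j)$ with leading coefficient $m(m+2)(m+\frac12)$. So $m=-2$, the $a_j$ are constants, and $t_j=0$. Now $B_{jk}=2(y_k-y_l)^2$, and \eqref{B} reduces to $a_1+a_2+a_3=0$. By Lemma~\ref{lemS} this condition is also sufficient.

Together with Sections~\ref{review}--\ref{nets}, this proves the following result.

\begin{theorem}\label{thm1}
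For orthogonal coordinates on a space of constant curvature of dimension $N\ge3$ and any signature, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$1)$] some Schr\"odinger equation is $R$-separable at some energy;
\item[$2)$] the coordinates are isothermic;
\item[$3)$] near each point of a dense open set the coordinates form a Dupin net, each of whose blocks is, up to rescaling and changes $x_j\mapsto\tilde x_j(x_j)$, of one of the following types.
\end{enumerate}
\begin{center}
\begin{tabular}{lll}
Type & Dimension & Metric\\ \hline
{\rm I} & $n=1$ & $\pm dx^2$\\
{\rm II} & $n=2$ & arbitrary isothermal coordinates on a flat plane\\
{\rm III} & $n\ge3$ & $\sum_j\Pi'(x_j)\,dx_j^2/a(x_j)$, \quad $\deg a\le n+2$\\
{\rm IV} & $n=3,4,6$ & $\sum_j dx_j^2/\big(a(x_j)\Pi'(x_j)\big)$, \quad $\deg a\le6-n$\\
{\rm V} & $n=3$ & $\sum_j dx_j^2/\big(a_j\Pi'(x_j)^4\big)$, \quad $a_j$ constant, $a_1+a_2+a_3=0$
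\end{tabular}
\end{center}
Here $a$ is a nonzero polynomial. Every block on the list occurs.
\end{theorem}

Type V is never definite. Type IV is definite only if $a$ changes sign between any two consecutive $x_j$. This forces $n-1\le6-n$, so $n=3$, and the binary cubic $a$ has three distinct real roots. We call this system, which belongs to Darboux's three-dimensional list, the \emph{exceptional block}. For $n=4$, types III and IV were found in~\cite{SS13} to be conformally flat, in a study of \eqref{model} with $2m\in\mathbb Z$.

\section{Separation constants of a Dupin net}\label{constants}

A \emph{relation} in a Dupin net is a family of functions $w_\alpha(\bx_\alpha)$ with
\begin{equation}\label{rel}
\sum_\alpha F_\alpha^{-2}w_\alpha=0 .
\end{equation}
Define a graph $G$ on the blocks by joining $\alpha$ and $\beta$ when $F_\alpha/F_\beta$ depends only on $\bx_\alpha$ and $\bx_\beta$. Freezing the other variables in the minors, we get for each edge nonvanishing sphere functions with
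\begin{equation}\label{edge}
\varphi_{\alpha\beta}(\bx_\alpha)F_\alpha=\varphi_{\beta\alpha}(\bx_\beta)F_\beta .
\end{equation}
The values of $\hat X$ span $L^\perp$, as in the proof of Proposition~\ref{propnet}. So \eqref{edge} says that the vector $\varphi_{\alpha\beta}-\varphi_{\beta\alpha}$ lies in $L$. Thus $\alpha$ and $\beta$ are joined exactly when $L\cap(\VV_\alpha\oplus\VV_\beta)\ne0$. Since $L$ is isotropic,
\begin{equation}\label{orth}
\ip{\varphi_{\alpha\beta}}{\varphi_{\alpha\gamma}}=0\quad(\beta\ne\gamma),\qquad \ip{\varphi_{\alpha\beta}}{\varphi_{\alpha\beta}}=-\ip{\varphi_{\beta\alpha}}{\varphi_{\beta\alpha}}.
\end{equation}

\begin{theorem}\label{thm2}
Choose a spanning tree in each component of $G$. The relations are exactly the families
\begin{equation}\label{weights}
w_\alpha=\sum_\beta c_{\alpha\beta}\,\varphi_{\alpha\beta}^{-2},
\end{equation}
where the $c_{\alpha\beta}=-c_{\beta\alpha}$ are constants attached to the edges of these trees. The relation determines the constants.
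\end{theorem}

\begin{proof}
By \eqref{edge} these families are relations. For the converse we use flat scalings and Cartesian coordinates in all blocks, so that the $F_\alpha$ are rational functions.

1) Fix two blocks $\lambda\ne\mu$ and freeze the other variables at generic values. Row reduction of the equations $\ip{\ell^a}{\hat X}=0$ gives, up to a common factor,
\[
F_\lambda=1/p(\bx_\lambda),\qquad F_\mu=1/\tilde p(\bx_\mu),\qquad F_\alpha=f_\alpha(\bx_\lambda)+\tilde f_\alpha(\bx_\mu)\quad(\alpha\ne\lambda,\mu),
\]
where $p$, $pf_\alpha$, $\tilde p$, $\tilde p\tilde f_\alpha$ are sphere functions. Call $\alpha$ \emph{mixed} for $(\lambda,\mu)$ if $\alpha\ne\lambda,\mu$ and both $f_\alpha$ and $\tilde f_\alpha$ are nonconstant. This means that $F_\alpha/F_\mu$ depends on $\bx_\lambda$ and $F_\alpha/F_\lambda$ depends on $\bx_\mu$. A block $\alpha$, possibly $\lambda$ or $\mu$, is unmixed exactly when
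\begin{equation}\label{unmixed}
\partial_i\partial_j\log|F_\alpha/F_\lambda|=0\qquad\text{for all } i\in\lambda,\ j\in\mu .
\end{equation}
Put two mixed blocks in the same \emph{group} if the ratio of their $F$'s is independent of $\bx_\lambda$ and $\bx_\mu$. We claim that the part of the sum \eqref{rel} over each group vanishes.

Restrict $\bx_\lambda$ and $\bx_\mu$ to generic straight lines with parameters $s$ and $t$, and choose one representative $\alpha$ of each group. Then \eqref{rel} reads
\[
\sum_\alpha\frac{C_\alpha}{\big(f_\alpha(s)+\tilde f_\alpha(t)\big)^2}=u(s)+\tilde u(t)
\]
with constants $C_\alpha$, and $u$, $\tilde u$ are necessarily rational. Let $Z\subset\mathbb C^2$ be an irreducible curve on which one of the denominators vanishes and on which neither $s$ nor $t$ is constant. The double pole along $Z$ gives $\sum C_\alpha f_\alpha'(s)^{-2}=0$, summed over the representatives whose denominator vanishes on $Z$. Their derivatives $f_\alpha'$ are pairwise nonproportional. For if $f_\alpha-\nu f_\beta$ were constant, restriction to $Z$ would give $f_\alpha+\tilde f_\alpha=\nu(f_\beta+\tilde f_\beta)$. They also lie in a space of dimension two, since each $f_\alpha$ is a quadratic divided by $p$. Inverse squares of pairwise nonproportional elements of such a space are linearly independent. So these $C_\alpha$ vanish, which proves the claim.

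2) Write $\alpha\approx\beta$ if, for every pair $(\lambda,\mu)$, the blocks $\alpha$ and $\beta$ are both unmixed or lie in the same group. This is an equivalence relation, and by 1) the restriction of a relation to each class is a relation. We show that $\alpha\approx\beta$ implies that $\alpha$ and $\beta$ are connected in $G$. We use induction on the number of other blocks on which $F_\alpha/F_\beta$ depends. If there are none, $\alpha$ and $\beta$ are joined.

Otherwise let $\gamma$ be such a block. For a pair $(\gamma,\lambda)$, the blocks $\alpha$ and $\beta$ cannot lie in the same group, so both are unmixed. Let $I_\alpha$ be the set of $\lambda\ne\gamma$ such that $F_\alpha/F_\lambda$ is independent of $\bx_\gamma$, and define $I_\beta$ likewise. These sets are disjoint and contain $\alpha$ and $\beta$ respectively. Since $\alpha$ is unmixed for every $(\gamma,\lambda)$, the ratio $F_\alpha/F_\gamma$ depends only on the blocks in $I_\alpha\cup\{\gamma\}$. Similarly $F_\beta/F_\gamma$ depends only on those in $I_\beta\cup\{\gamma\}$. Consequently each of these two ratios depends only on blocks on which $F_\alpha/F_\beta$ depends, and the induction parameter is smaller for $(\alpha,\gamma)$ and for $(\gamma,\beta)$.

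It remains to check that $\gamma\approx\alpha$. For pairs containing $\gamma$, both are unmixed. Let $(\lambda,\mu)$ be another pair. If $\alpha$ and $\beta$ lie in the same group, then $F_\alpha/F_\gamma$ is independent of $\bx_\lambda$ and $\bx_\mu$, so $\gamma$ lies in that group. If both are unmixed, then so is $\gamma$ by \eqref{unmixed}, because one of $F_\alpha/F_\gamma$, $F_\beta/F_\gamma$ is independent of $\bx_\lambda$. This completes the induction.

3) Every relation is therefore a sum of relations supported on single trees. Take a relation supported on a subtree, and let $\alpha$ be an end vertex of the subtree with neighbour $\beta$. For the other vertices $\gamma$ of the subtree, $F_\gamma/F_\beta$ is independent of $\bx_\alpha$ by \eqref{edge}. Hence so is $w_\alpha F_\beta^2/F_\alpha^2$, which means $w_\alpha=c_{\alpha\beta}\varphi_{\alpha\beta}^{-2}$ for a unique constant. Subtract the corresponding two-term relation and remove $\alpha$. The process ends with a relation supported on one vertex, which is zero.
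\end{proof}

The energy can be included as one more block. Take a block $\xi_0\in\VV_0$ of type I and a vector $\be_0\in\VV_0$ with $\ip{\be_0}{\be_0}=K$, and scale $\xi_0$ so that $\ip{\be_0}{\xi_0}=1$. The subspace $L\oplus\mathbb R(\be-\be_0)$ is isotropic. It defines a Dupin net with the same $F_1,\dots,F_M$ and with $F_0=1$. Let $G^+$ be its graph. A block $\alpha$ is joined to $0$ exactly when $F_\alpha$ depends only on $\bx_\alpha$, that is, when its leaves are totally geodesic. In that case
\begin{equation}\label{zero}
\varphi_{0\alpha}=1,\qquad\varphi_{\alpha0}=1/F_\alpha,\qquad\ip{\varphi_{\alpha0}}{\varphi_{\alpha0}}=-K .
\end{equation}

\section{Classification for the Laplace and Helmholtz equations}\label{classification}

In this section the metric is Riemannian, so each $\VV_\alpha$ is Lorentzian. In view of Theorem~\ref{thm2} we must study, on a single block, the sums
\begin{equation}\label{W}
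W=\sum_\beta c_\beta\varphi_\beta^{-2},\qquad c_\beta\ne0,
\end{equation}
where the sphere functions $\varphi_\beta$ are pairwise orthogonal and pairwise nonproportional.

\subsection{The Laplace equation}

\begin{lemma}\label{lemU}
For a block of type {\rm I}, {\rm II} or {\rm III}, $U_\alpha\in\cM_\alpha$. For the exceptional block, $U_\alpha$ is not congruent modulo $\cM_\alpha$ to any sum \eqref{W}, the empty sum included.
\end{lemma}

\begin{proof}
For types I and II we can make all $\Gamma_i$ vanish in the flat scaling, and then $U_\alpha=0$.

For types III and IV, \eqref{Smodel} shows that $U_\alpha$ is congruent to a nonzero multiple of $T=\sum_jg^jT_j$. Put $\delta=x_1-x_2$ and $\phi(t)=a(t)\prod_{l\ge3}(t-x_l)^{-2m}$. Then
\begin{equation}\label{Tdiag}
g^1T_1+g^2T_2=\delta^{-2m}\Big(-\frac{\phi(x_1)-\phi(x_2)}{\delta^2}+\frac{\phi'(x_1)+\phi'(x_2)}{2\delta}+O(\delta)\Big)=O\big(\delta^{1-2m}\big).
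\end{equation}
So $T$ is a symmetric polynomial. For type III its degree is at most one. Since $1=\sum_jx_j^{n-1}/\Pi'(x_j)$ and $\sum_jx_j=\sum_jx_j^n/\Pi'(x_j)$, it is a multiplier. This case is classical~\cite{Boc}.

Now take the exceptional block, with $\deg a=3$, and suppose that
\begin{equation}\label{Wexc}
W=\lambda T+\sum_jq_j(x_j)\Pi'(x_j),\qquad\lambda\ne0 .
\end{equation}
The sphere functions are the solutions of the conformally invariant system
\begin{gather}
2(x_i-x_j)\,\partial_i\partial_j\varphi=\partial_i\varphi-\partial_j\varphi,\label{epd}\\
g^i\partial_i^2\varphi+\tfrac12(\partial_ig^i)\partial_i\varphi+\sum_{k\ne i}g^k\omega_{ik}\partial_k\varphi+P_i\varphi=\rho,\qquad \partial_i\rho=-P_i\partial_i\varphi .\label{trac}
\end{gather}
It says that $\nabla d\varphi$ plus $\varphi$ times the Schouten tensor equals $\rho\,ds^2$. The $P_i$ are polynomials by \eqref{Kminus}. Let $\Omega\subset\mathbb C$ be a simply connected domain that contains the three coordinate intervals and no root of $a$. As a first-order system for $(\varphi,\partial_i\varphi,\rho)$ on $\Omega^3$, \eqref{epd}--\eqref{trac} is holomorphic except for simple poles on the diagonals $x_i=x_j$.

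We first show that each $\varphi_\beta$ is holomorphic on $\Omega^3$. Since $q_1''=\partial_1^2\partial_2\partial_3(W-\lambda T)$, and similarly for $q_2$ and $q_3$, the $q_j''$ extend meromorphically to $\Omega$. Shrink $\Omega$ and the intervals to avoid their poles. Then $W$ is holomorphic on $\Omega^3$. Monodromy around the diagonals acts linearly on sphere functions and preserves $W$. The sections $\varphi_\beta=0$ of the complex null cone are irreducible and distinct, so monodromy permutes the terms $c_\beta\varphi_\beta^{-2}$. Thus $\varphi_\beta$ has finitely many branches. Near a generic point of $x_1=x_2$ the singularity is regular, so each branch has a Puiseux expansion in $\delta$. The indicial equation of \eqref{epd} is $\nu^2=0$. Applying this to each class of exponents modulo $\mathbb Z$, we see that the branch is holomorphic and does not vanish identically on the diagonal. The set $x_1=x_2=x_3$ has codimension two, so $\varphi_\beta$ is single-valued and holomorphic on $\Omega^3$.

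Put $\psi(x,z)=\varphi_\beta(x,x,z)$. At $(x,x,z)$, equation \eqref{epd} gives $\partial_1\varphi_\beta=\partial_2\varphi_\beta$, and \eqref{Kminus} gives $P_3-P_1=K_{23}-K_{12}=\frac14a'(z)(z-x)$. The difference of equations \eqref{trac} for $i=3$ and $i=1$, and equation \eqref{epd} for the pairs $(1,3)$ and $(2,3)$, become
\[
\partial_z\Big(\sqrt{a(z)}\,\big[(z-x)\psi_z+\tfrac12\psi\big]\Big)=0,\qquad \partial_x\big[(z-x)\psi_z+\tfrac12\psi\big]=0 .
\]
The solutions holomorphic near $x=z$ are the multiples of
\[
J(x,z)=\int_0^1\frac{du}{\sqrt{u\,a\big(x+u(z-x)\big)}} .
\]
So $W(x,x,z)$ is a constant multiple of $J^{-2}$. On the other hand, \eqref{Tdiag} and \eqref{Wexc} give
\[
W(x,x,z)=\lambda\big(-\tfrac32a(z)+a'(z)(z-x)\big)+q_3(z)(z-x)^2,
\]
which is a nonzero polynomial in $x$. Fix a nonreal $z$ and let $x$ tend along a segment to a root $\theta$ of $a$. The root is simple, so $J$ grows like $\log(x-\theta)$. Hence $J^{-2}$ is not a polynomial in $x$, a contradiction.
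\end{proof}

\begin{theorem}\label{thm3}
On a Riemannian space of constant curvature, consider a Dupin net as in Theorem~{\rm\ref{thm1}}.
\begin{enumerate}\itemsep=0pt
\item[$1)$] If all blocks are of types {\rm I}, {\rm II}, {\rm III}, the Laplace equation is $R$-separable.
\item[$2)$] If some block is exceptional, $\Delta\Theta=E\Theta$ is not $R$-separable at any energy.
\end{enumerate}
Thus, near the points of a dense open set, the orthogonal coordinates that $R$-separate the Laplace equation are exactly the Dupin nets with blocks of types {\rm I}, {\rm II}, {\rm III}.
\end{theorem}

\begin{proof}
Part 1) follows from \eqref{crit}, \eqref{Usplit} and Lemma~\ref{lemU}. If $\Delta\Theta=E\Theta$ is $R$-separable, there are $\mu_\alpha\in\cM_\alpha$ with
\[
(E_0-E)F_0^{-2}+\sum_{\alpha=1}^MF_\alpha^{-2}(U_\alpha-\mu_\alpha)=0 .
\]
By Theorem~\ref{thm2} for $G^+$ and by \eqref{orth}, each $U_\alpha-\mu_\alpha$ is a sum \eqref{W}. Lemma~\ref{lemU} then excludes the exceptional block.
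\end{proof}

\subsection{The Helmholtz equation}

On a block of type I, II or III, the solutions of $\sum_jg_\alpha^jq_j(x_j)=0$ form a space of dimension exactly $n-1$. It cannot be larger, since a solution is determined by its value at a point. For type II it is spanned by $(1,-1)$, and for type III by $q_j=x_j^k/a(x_j)$, $0\le k\le n-2$. Consequently $\varphi^{-2}\in\cM_\alpha$ if and only if the constant curvature metric $\varphi^{-2}ds_\alpha^2$ is in St\"ackel form. Such coordinates are the regular separable ones listed in \cite{KM86,BKM}.

On a block of type II, let $z$ be a complex Cartesian coordinate for a flat scaling. It is defined up to M\"obius transformations. Put $w=\bar z$. We call a sum \eqref{W} \emph{resonant} if, for some choice of $z$,
\begin{equation}\label{res}
W=c\Big(\frac1{(z-w)^2}-\frac1{(z+w)^2}\Big)+c'\Big(\frac1{(zw-1)^2}-\frac1{(zw+1)^2}\Big).
\end{equation}
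No $\varphi_\beta$ in a resonant sum is null. For $Z=z^2$ we have
\begin{equation}\label{square}
W\,|dz|^2=\Big(\frac c{(Z-\bar Z)^2}+\frac{c'}{(Z\bar Z-1)^2}\Big)|dZ|^2 .
\end{equation}

\begin{lemma}\label{lemW}
On a block of type {\rm I}, {\rm II} or {\rm III}, a nonresonant sum \eqref{W} is a multiplier if and only if each $\varphi_\beta^{-2}$ is a multiplier.
\end{lemma}

The lemma also decides the resonant case. By \eqref{square}, a resonant sum is a sum of the same kind in the $Z$-plane, with half as many terms. After at most two such steps it is nonresonant.

\begin{proof}
Only the implication from the sum to its terms needs proof, and for type I it is trivial.

\emph{Type {\rm III}.} Use the model \eqref{cyc}. Every multiplier satisfies
\begin{equation}\label{BD}
\partial_i\partial_j\big((x_i-x_j)W\big)=0,\qquad i\ne j,
\end{equation}
and this equation persists under analytic continuation. Let $\varphi=\ip v\xi$ be one of the $\varphi_\beta$. If $\varphi$ is proportional to $\xi(\theta)$ for a root $\theta$ of $a$, then $\varphi^{-2}$ is proportional to the multiplier
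\[
\frac1{\Pi(\theta)}=\sum_j\frac1{(\theta-x_j)\Pi'(x_j)} .
\]

Suppose that $\varphi$ is not of this form. The cone $\{f\in\mathbb A:\ip ff=\ip vf=0\}$ is irreducible and spans $v^\perp$, so its generic element is invertible. The form $\ip{tf}f$ does not vanish on this cone. Otherwise $\ip{(t-t_0)f}f$ would be divisible by $\ip vf$ for some $t_0$, although its rank is at least $n+1$. For a generic $f$ in the cone, $f^2$ is therefore represented by a polynomial of degree exactly $n$ that is prime to $a$. Up to scale, $f$ is a value of a branch of $\xi$. All branches are reached by moving $x_1$ around the roots of $a$. So some continuation of $\varphi$ vanishes on a hypersurface in the region where all $a(x_j)\ne0$.

This hypersurface is not a diagonal. For if $\varphi=0$ on $x_1=x_2$, repeated differentiation in $x_3$ shows that $v$ is orthogonal to all $\xi\,(t-x_3)^{-k}$, $k\ge0$, and these span $\mathbb A$. At a generic point of the hypersurface the $x_j$ are thus coordinates on the complex sphere, $d\varphi\ne0$, and the other $\varphi_\beta$ do not vanish. The leading pole of \eqref{BD} gives $\partial_i\varphi\,\partial_j\varphi=0$ there for $i\ne j$. So the hypersphere $\varphi=0$ is a coordinate hypersurface $x_j=\mathrm{const}$. A hypersphere is totally umbilic, and this contradicts $D^j_{kl}\ne0$.

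\emph{Type {\rm II}.} We may suppose that $\zeta=x_1+ix_2$ is holomorphic in $z$. Put $A(z)=\zeta'(z)^{-2}$ and $B(w)=\overline{A(\bar w)}$. The function $W$ is a multiplier if and only if $\partial_1\partial_2(|A|W)=0$, that is,
\begin{equation}\label{BD2}
2AW_{zz}+3A'W_z+A''W=2BW_{ww}+3B'W_w+B''W .
\end{equation}
Here $z$ and $w$ may be treated as independent. For fixed $w$ this is a linear differential equation for $A$, singular only at the zeros and poles of $W(\cdot,w)$. Varying $w$, we see that $A$ continues analytically along every segment that avoids the \emph{fixed} zeros and poles. These are the points $z_0$ with $W(z_0,\cdot)\equiv0$ or $\infty$. We claim that $A$ is a polynomial of degree at most four.

Suppose some $\varphi_\beta$ is null. We can choose $z$ so that it is constant. By orthogonality we may then take $W=c_0+c_1(z+w)^{-2}+c_2(z-w)^{-2}$ with $c_0\ne0$. There are no finite fixed zeros or poles, so $A$ is entire. As $z\to\infty$, \eqref{BD2} has the form $A''+O(z^{-3})A'+O(z^{-4})A=O(1)$. So $A$ has polynomial growth, and then $\deg A\le2$.

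Suppose no $\varphi_\beta$ is null. Then there are no fixed poles on the Riemann sphere. At a fixed zero $z_0$, two of the affine functions $\varphi_\beta(z_0,\cdot)$ must be proportional. By a M\"obius transformation, and up to factors, these two orthogonal sphere functions are $z\pm w$ or $zw\pm1$. In either case proportionality forces $z_0\in\{0,\infty\}$. The remaining $\varphi_\beta$ lie in the orthogonal plane, and a dilation or rotation brings them into the other of these two pairs. The condition $W(z_0,\cdot)\equiv0$ is now exactly \eqref{res}. So a nonresonant $W$ has no fixed zeros. Then $A\,\partial_z^2$ is holomorphic on the Riemann sphere, and $\deg A\le4$. This proves the claim, whose conclusion is independent of the choice of $z$.

If $\varphi_\beta$ is spacelike, choose $z$ so that $\varphi_\beta$ is proportional to $z-w$. The leading pole of \eqref{BD2} at $z=w$ gives $A=B$. Equation \eqref{BD2} for $(z-w)^{-2}$ then reads
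\[
12\big(A(z)-A(w)\big)-6(z-w)\big(A'(z)+A'(w)\big)+(z-w)^2\big(A''(z)-A''(w)\big)=0,
\]
and this holds for every quartic. So $\varphi_\beta^{-2}$ is a multiplier. At most one $\varphi_\beta$ is not spacelike, and its term is a multiplier by subtraction.
\end{proof}

Choose spanning trees of the components of $G^+$ that contain all edges at $0$. Call a system of constants $c_{\alpha\beta}=-c_{\beta\alpha}$ on their edges \emph{admissible} if the sum $w_\alpha$ of \eqref{weights} lies in $\cM_\alpha$ for each $\alpha\ne0$. After proportional $\varphi_{\alpha\beta}$ are collected, Lemma~\ref{lemW} and \eqref{square} reduce this condition to the known lists of regular separable coordinates.

\begin{theorem}\label{thm4}
Consider orthogonal coordinates on a Riemannian space of constant curvature $K$ and dimension $N\ge3$, near a point of a suitable dense open set.
\begin{enumerate}\itemsep=0pt
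\item[$1)$] If $\Delta\Theta=E\Theta$ is $R$-separable at one energy $E\ne E_0$, then it is $R$-separable at every energy.
\item[$2)$] This happens if and only if the coordinates form a Dupin net with blocks of types {\rm I}, {\rm II}, {\rm III} that has an admissible system of constants with $\sum_\alpha c_{0\alpha}\ne0$. The number of side conditions is then $M-s$, where $M$ is the number of blocks and $s$ is the dimension of the space of admissible systems.
\item[$3)$] If $K=0$, or if no block has type {\rm II}, such a system of constants exists if and only if for some block $\alpha$ the function $F_\alpha$ depends only on $\bx_\alpha$ and the metric $F_\alpha^2\,ds_\alpha^2$ is in St\"ackel form.
\end{enumerate}
\end{theorem}

\begin{proof}
1) By Theorems~\ref{thm1} and~\ref{thm3}, the coordinates form a Dupin net with blocks of types I--III. For every such net $U-E_0\in\cM$. By \eqref{crit}, $R$-separability at $E\ne E_0$ is then equivalent to $1\in\cM$, and this does not involve $E$.

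2) To $q\in\mathcal Q$ assign $w_\alpha=\sum_{j\in\alpha}g_\alpha^jq_j$ for $\alpha\neq0$, and $w_0=-\sum_jg^jq_j$. This is a relation in the extended net. By Theorem~\ref{thm2} and \eqref{zero} we obtain a linear map of $\mathcal Q$ onto the space of admissible systems, with $w_0=\sum_\alpha c_{0\alpha}$. So $1\in\cM$ exactly when this sum can be nonzero. The kernel of the map has dimension $\sum_\alpha(n_\alpha-1)=N-M$. Hence $N-\dim\mathcal Q=M-s$.

3) If such a block exists, the system supported on the edge joining it to $0$ is admissible. Conversely, take an admissible system with $c_{0\alpha}\ne0$. No other $\varphi_{\alpha\beta}$ in $w_\alpha$ is proportional to $\varphi_{\alpha0}$. Otherwise $F_\beta$ would depend only on $\bx_\beta$, and the tree would contain the triangle $0,\alpha,\beta$. So $\varphi_{\alpha0}^{-2}$ is one of the terms of $w_\alpha$. This sum is nonresonant, because either $n_\alpha\ne2$ or $\varphi_{\alpha0}$ is null by \eqref{zero}. Lemma~\ref{lemW} gives $F_\alpha^2=\varphi_{\alpha0}^{-2}\in\cM_\alpha$, as required.
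\end{proof}

\section{Examples}\label{examples}

\begin{example}
Take any Dupin net with flat scalings and Cartesian coordinates in all blocks. Then $S_j=0$. Let $\tau=\det\big(\ip{\ell^a}{\xi_\alpha}\big)$, where $0\le a\le M-1$. Since $\tau F_\alpha$ is independent of $\bx_\alpha$, \eqref{crit} and \eqref{Usplit} give
\begin{equation}\label{kelvin}
e^{-R}(\Delta-E_0)e^R=\sum_\alpha F_\alpha^{-2}\Delta_\alpha,\qquad e^R=|\tau|^{-1}\prod_\alpha|F_\alpha|^{-n_\alpha/2}.
\end{equation}
So $e^R\prod_\alpha u_\alpha(\bx_\alpha)$ solves the Laplace equation for all harmonic functions $u_\alpha$. The case $M=1$ contains the Kelvin transform.

When all blocks are lines, $L$ varies in an open set of isotropic $(N-1)$-planes in $\mathbb R^{2N,N}$. This set has dimension $\frac12(N-1)(3N+2)$, and the M\"obius groups of the blocks have total dimension $3N$. Hence these $R$-separable systems alone depend on at least $\frac12(3N^2-7N-2)$ essential parameters.
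\end{example}

\begin{example}
The Dupin-cyclidic coordinates of \cite{PS,BCM} have
\[
F_1=\frac{b(a\cosh v-w)}{a\cosh v-c\cos u},\qquad F_2=\frac{b(w-c\cos u)}{a\cosh v-c\cos u},\qquad F_3=1 .
\]
Here $L$ is spanned by the triples of sphere functions $(1,1,-b)$ and $(c\cos u,\,a\cosh v,\,-bw)$. Its isotropy is the familiar condition $b^2=a^2-c^2$. The third block satisfies the condition of Theorem~\ref{thm4}.
\end{example}

\begin{example}
Let $N\ge3$ and let $b_1,\dots,b_{N-1}$ be distinct. Define Cartesian coordinates on Euclidean space by
\[
y_i=(b_i+\rho)t_i\quad(i<N),\qquad y_N=w-\rho,\qquad \rho=\frac{2w-\sum_jb_jt_j^2}{1+\sum_jt_j^2}.
\]
Then $ds^2=dw^2+\sum_i(b_i+\rho)^2dt_i^2$. This is a Dupin net with $F_i=b_i+\rho$ and $F_N=1$, and $L$ is spanned by the coefficient vectors of the identities
\[
F_i-F_1-(b_i-b_1)F_N=0\quad(1<i<N),\qquad \sum_{i<N}t_i^2F_i+F_1-(b_1+2w)F_N=0 .
\]
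By \eqref{kelvin}, the functions
\[
\Theta=\frac{e^{kw}}{1+\sum_jt_j^2}\ \prod_{i=1}^{N-1}\frac{A_i+B_it_i}{\sqrt{|b_i+\rho|}}
\]
satisfy $\Delta\Theta=k^2\Theta$. The only edge of $G^+$ joins $0$ to the block $w$. So there are exactly $N-1$ side conditions, the largest possible number.
\end{example}

\begin{example}
Resonance does occur. On the unit sphere $S^3$ write
\[
ds^2=\frac{d\sigma^2+d\phi^2}{\cosh^2\sigma}+\tanh^2\sigma\,d\psi^2,\qquad \Theta=\frac{u(\sigma,\phi)\,e^{i\mu\psi}}{\sqrt{\tanh\sigma}}.
\]
With $E=1-\mu^2$, the Helmholtz equation becomes
\[
\sinh^2\sigma\cosh^2\sigma\,(u_{\sigma\sigma}+u_{\phi\phi})=\big(\mu^2-\tfrac14\big)u .
\]
The operator on the left is the Laplacian of the Poincar\'e disc in the variable $Z=z^2$, where $z=e^{-\sigma+i\phi}$. So every separable coordinate system of the hyperbolic plane, in any position, gives an $R$-separable system on $S^3$. For horocyclic coordinates, for instance, the function $A(z)$ in \eqref{BD2} has a pole at $z=0$. These coordinates are therefore not in St\"ackel form on the great spheres $\psi=\mathrm{const}$, and the hypothesis in part 3) of Theorem~\ref{thm4} cannot be dropped.
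\end{example}

\section{Conclusions}

On a space of constant curvature, every orthogonal $R$-separable coordinate system is, locally on a dense open set, a Dupin net built from the five types of block in Theorem~\ref{thm1}. In the Riemannian case one exceptional block is the only further obstruction for the Laplace equation. For the Helmholtz equation, separability and the number of side conditions are read from a graph determined by the isotropic subspace of the net, together with the known regular systems.

Several problems remain.
\begin{itemize}\itemsep=0pt
\item Theorems~\ref{thm1} and~\ref{thm2} hold in every signature, but Lemmas~\ref{lemU} and~\ref{lemW} were proved only for definite metrics. Their indefinite versions would settle the wave and Klein--Gordon equations in real orthogonal coordinates.
\item Nonregular separation of the Hamilton--Jacobi equation, or of equations with a vector potential, does not require \eqref{iso} and is not covered here.
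\item Is there a comparable description of nonorthogonal nonregular separation?
\end{itemize}

\end{document}
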